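\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{Sharp Restricted Isometry Conditions of Every Order\\ for $\ell_p$, Schatten-$p$ and Concave Penalty Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the sharp restricted isometry conditions for recovering sparse signals and low-rank matrices with concave penalties. For $0<p\le1$ let
$\gamma_*=\min_{0<\tau\le1}(1+(t-1)\tau^2)/(1+\tau^{2-p})$.
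For every $t\ge4/(2+p)$, the condition $\delta_{tk}<\gamma_*/(2-\gamma_*)$ is shown to give exact and stable recovery of $k$-sparse signals by $\ell_p$ minimization, and of rank $k$ matrices by Schatten-$p$ minimization. No larger constant works for all $k$. This settles the range $t>2$, which was the remaining open case. The sharp constant is then found for an arbitrary concave penalty and every $t>0$, up to a relative error of order $1/(tk)$. For signals it is obtained as a function of the minimal signal strength, which gives sharp thresholds for SCAD, MCP and the capped $\ell_1$ penalty.
\end{abstract}

\section{Introduction}

Nonconvex penalties are widely used in signal processing and statistics because they can recover a sparse object in situations where the $\ell_1$ norm cannot. Examples are the $\ell_p$ quasi-norms \cite{Chartrand,FoucartLai}, SCAD \cite{FanLi}, MCP \cite{MCP} and the capped $\ell_1$ penalty \cite{Capped}. Applied to singular values, the same penalties serve for low-rank matrices. This paper asks exactly how much such a penalty relaxes the requirements on the measurements.

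In the signal model one observes
\begin{equation}\label{eq:signal}
y=A\beta+z,
\end{equation}
where $A\in\R^{n\times N}$ is known, $\beta\in\R^N$ is unknown and $z$ is noise. In the matrix model one observes
\begin{equation}\label{eq:matrix}
y=\cM(X)+z,
\end{equation}
where $\cM:\R^{N_1\times N_2}\to\R^n$ is linear. In that case we put $N=\min(N_1,N_2)$.

A \emph{concave penalty} is a continuous concave function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ and $f(x)>0$ for $x>0$. Such a function is nondecreasing and subadditive. Write $P_f(\beta)=\sum_if(|\beta_i|)$ and $P_f(X)=\sum_if(\sigma_i(X))$, where $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ are the singular values. The estimators are
\begin{align}
\hat\beta&\in\arg\min\{P_f(\beta'):A\beta'-y\in\cB\},\label{eq:P1}\\
\hat X&\in\arg\min\{P_f(X'):\cM(X')-y\in\cB\},\label{eq:P2}
\end{align}
where $\cB$ describes the noise, and $\cB=\{0\}$ if there is none. The choice $f(x)=x^p$ gives $\ell_p$ and Schatten-$p$ minimization. We work with the constants of \cite{CandesTao,RFP}.

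\begin{definition}
The restricted isometry constant $\delta_s^A$ is the least $\delta\ge0$ such that
$\big|\|A\xi\|_2^2-\|\xi\|_2^2\big|\le\delta\|\xi\|_2^2$ whenever $\xi$ has at most $s$ nonzero entries. The constant $\delta_s^\cM$ is defined in the same way, using matrices of rank at most $s$ and the Frobenius norm.
\end{definition}

An upper bound on one of these constants is called a restricted isometry property (RIP) condition. For $\ell_1$ minimization the sharp RIP conditions are known. Cai and Zhang \cite{CZ13} obtained one by splitting a vector with bounded $\ell_1$ and $\ell_\infty$ norms into sparse vectors without loss. With the same idea they proved in \cite{CZ14} that $\delta_{tk}<\sqrt{(t-1)/t}$ is sharp for $t\ge4/3$. Zhang and Li \cite{ZL18} proved that $t/(4-t)$ is the sharp bound for $t<4/3$.

For $\ell_p$ minimization, Davies and Gribonval \cite{DG} found values of $\delta_{2k}$ at which recovery can fail, and Zhang and Li \cite{ZL19} proved the matching sufficient condition. Chen and Wan \cite{ChenWan} extended this to $\delta_{tk}$ with $4/(2+p)\le t\le2$. For $t>2$, Wan \cite{Wan} gave failure examples and sufficient conditions, but the sharp condition there involves a second constant, of the higher order $2(t-1)k$. To our knowledge the sharp bound on $\delta_{tk}$ itself was not known for any $t>2$ and $p<1$. Nor was it known for general concave penalties, which have mostly been treated one at a time; see \cite{LCGY} for a recent example.

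Both questions are answered here. It is convenient to use the increasing transform
\[
\gamma_s^A=\frac{2\delta_s^A}{1+\delta_s^A},\qquad\text{so that}\qquad \delta_s^A=\frac{\gamma_s^A}{2-\gamma_s^A},
\]
and likewise $\gamma_s^\cM$. We show that the sharp bound on $\gamma_{tk}$ for the penalty $f$, as $k\to\infty$, is
\[
\inf_{0<c\le x}\ \frac{x^2+(t-1)c^2}{x^2+c^2f(x)/f(c)}.
\]
For $\ell_p$ and $t\ge4/(2+p)$, this bound is sufficient for every $k$ with no error term.

The proofs start from the sparse splitting of \cite[Lemma 5.1]{CZ13} and add two things to it. First, the splitting can be carried out by changing two coordinates at a time. Its second moments are then controlled by a constant of order $2$ instead of order $2(t-1)k$. Second, the part of the error vector to be split is chosen according to the restricted isometry constant. This yields one inequality that serves all penalties.

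Section \ref{sec:main} states the results, first for $\ell_p$ and then for general penalties. Section \ref{sec:relation} compares them with earlier conditions, and Section \ref{sec:app} gives applications. All proofs are in Section \ref{sec:proofs}.

\section{Sharp RIP Conditions}\label{sec:main}

Throughout, $k$ and $s$ are integers with $1\le k\le N$ and $2\le s\le N$, and $t=s/k$. The vector $v_{\max(k)}$ keeps the $k$ entries of $v$ of largest modulus, and $v_{-\max(k)}=v-v_{\max(k)}$. For a matrix the same notation refers to singular values. We write $\|X\|_p$ for the $\ell_p$ quasi-norm of the singular values, $\|X\|$ for the spectral norm, and $\cM^*$ for the adjoint of $\cM$. For $0<p\le1$ put
\begin{equation}\label{eq:gstar}
\gamma_*(p,t)=\min_{0<\tau\le1}\frac{1+(t-1)\tau^2}{1+\tau^{2-p}},\qquad
\delta_*(p,t)=\frac{\gamma_*(p,t)}{2-\gamma_*(p,t)}.
\end{equation}
The ratio tends to $1$ from below as $\tau\to0$, so the minimum is attained and $\gamma_*<1$.

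\begin{Theorem}\label{th:exact}
Let $0<p\le1$ and $t\ge4/(2+p)$. If $\delta_{tk}^A<\delta_*(p,t)$, then every $k$-sparse $\beta$ is the unique minimizer of $\|\beta'\|_p$ subject to $A\beta'=A\beta$. Similarly, if $\delta_{tk}^\cM<\delta_*(p,t)$, then every $X$ of rank at most $k$ is the unique minimizer of $\|X'\|_p$ subject to $\cM(X')=\cM(X)$.
\end{Theorem}

The same condition gives stability. In the next two theorems $f(x)=x^p$, the hypotheses of Theorem \ref{th:exact} on $p$, $t$ and $\delta_{tk}$ are in force, and $\beta$ and $X$ are arbitrary. We write $\Delta=1-\gamma/\gamma_*(p,t)>0$, where $\gamma$ is $\gamma_s^A$ or $\gamma_s^\cM$.

\begin{Theorem}\label{th:l2}
Suppose $\|z\|_2\le\epsilon\le\eta$ and $\cB=\{z':\|z'\|_2\le\eta\}$. Then in the models \eqref{eq:signal} and \eqref{eq:matrix} respectively,
\begin{align*}
\|\hat\beta-\beta\|_2&\le\frac{4\sqrt2}{\Delta}(\epsilon+\eta)+\sqrt2\Big(\frac{12}{\Delta}\Big)^{1/p}\frac{\|\beta_{-\max(k)}\|_p}{k^{1/p-1/2}},\\
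\|\hat X-X\|_F&\le\frac{4\sqrt2}{\Delta}(\epsilon+\eta)+\sqrt2\Big(\frac{12}{\Delta}\Big)^{1/p}\frac{\|X_{-\max(k)}\|_p}{k^{1/p-1/2}}.
\end{align*}
\end{Theorem}

\begin{Theorem}\label{th:DS}
In the signal model suppose $\|A^Tz\|_\infty\le\epsilon\le\eta$ and $\cB=\{z':\|A^Tz'\|_\infty\le\eta\}$. In the matrix model suppose $\|\cM^*(z)\|\le\epsilon\le\eta$ and $\cB=\{z':\|\cM^*(z')\|\le\eta\}$. Then the bounds of Theorem \ref{th:l2} hold with $\sqrt{s}\,(\epsilon+\eta)$ in place of $\epsilon+\eta$.
\end{Theorem}

The next theorem shows that $\delta_*(p,t)$ cannot be increased. The example is of the type used in \cite{DG,CZ13}.

\begin{Theorem}\label{th:counter}
Let $0<p\le1$, $t\ge4/(2+p)$ and $N\ge3s$. There are a matrix $A$, a $k$-sparse $\beta$ and a vector $\beta'$ such that
\[
\delta_s^A\le\delta_*(p,t)+\frac2{s-1},\qquad A\beta'=A\beta,\qquad\|\beta'\|_p<\|\beta\|_p .
\]
The same holds for a linear map $\cM$, a matrix $X$ of rank $k$ and a matrix $X'$.
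\end{Theorem}

\begin{remark}
The error bounds in this paper hold for every feasible point whose penalty does not exceed that of the true signal or matrix. No claim is made about the cost of finding such a point.
\end{remark}

\subsection*{Extensions to General Concave Penalties}

Penalties such as SCAD are designed for signals whose nonzero entries are not too small. For $\mu\ge0$, let $\Sigma_{k,\mu}$ be the set of $k$-sparse vectors whose nonzero entries have modulus at least $\mu$. Define
\[
g_\mu(x)=f(\max\{x,\mu\})-f(\max\{\mu-x,0\}),
\]
so that $g_0=f$, and
\begin{equation}\label{eq:gf}
\gamma_{f,\mu}(t)=\inf_{0<c\le x}\ \frac{x^2+(t-1)c^2}{x^2+c^2g_\mu(x)/f(c)}.
\end{equation}
The function $g_\mu$ is nondecreasing, and $0\le g_\mu(x)\le f(x)\le xf(c)/c$ for $0<c\le x$. Hence $\gamma_{f,\mu}(t)\ge\min\{1,t\}/2$. Letting $c\to0$ shows $\gamma_{f,\mu}(t)\le1$. For $f(x)=x^p$ and $\mu=0$, the constant \eqref{eq:gf} equals $\gamma_*(p,t)$.

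\begin{Theorem}\label{th:general}
Let $f$ be a concave penalty, $\mu\ge0$ and $t>0$. Suppose
\[
\gamma_s^A<\Big(1-\frac1s\Big)\gamma_{f,\mu}(t).
\]
Then every $\beta\in\Sigma_{k,\mu}$ is the unique minimizer of $P_f(\beta')$ subject to $A\beta'=A\beta$. For such $\beta$, with noise as in Theorem \ref{th:l2}, the estimator \eqref{eq:P1} satisfies
\[
\|\hat\beta-\beta\|_2\le\frac{4(\epsilon+\eta)}{\sqrt{\gamma_{f,\mu}(t)}\,\big(1-1/s-\gamma_s^A/\gamma_{f,\mu}(t)\big)}.
\]
With noise as in Theorem \ref{th:DS}, the bound is multiplied by $\sqrt s$. For $\mu=0$ the same statements hold for $\cM$, matrices of rank at most $k$ and the estimator \eqref{eq:P2}.
\end{Theorem}

\begin{Theorem}\label{th:countergeneral}
Let $f,\mu,k,s$ be given and let $\epsilon>0$. For all sufficiently large $N$ there are $A$, $\beta\in\Sigma_{k,\mu}$ and $\beta'\ne\beta$ such that
\[
\gamma_s^A\le\Big(1-\frac1s\Big)^{-1}\gamma_{f,\mu}(t)+\epsilon,\qquad A\beta'=A\beta,\qquad P_f(\beta')\le P_f(\beta).
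\]
For $\mu=0$ the same holds in the matrix model.
\end{Theorem}

\begin{remark}
For fixed $t$ the two bounds meet as $k\to\infty$. We therefore call $\gamma_{f,\mu}/(2-\gamma_{f,\mu})$ the \emph{sharp threshold} for $\delta_{tk}$. For finite $k$ the two theorems leave a gap of order $1/s$. For matrices, the effect of a lower bound on the nonzero singular values is not determined here.
\end{remark}

\section{Relationship to Earlier Restricted Isometry Conditions}\label{sec:relation}

The minimum in \eqref{eq:gstar} has two regimes.

\begin{Proposition}\label{pr:formula}
If $t\le4/(2+p)$, then $\gamma_*=t/2$ and $\delta_*=t/(4-t)$. If $t\ge4/(2+p)$, then $\gamma_*\ge2/3$,
\begin{equation}\label{eq:scalar}
\gamma_*\,(x^2+x^pc^{2-p})\le x^2+(t-1)c^2\qquad\text{for all }x,c\ge0,
\end{equation}
and the minimizer $\tau_*$ in \eqref{eq:gstar} satisfies
\begin{equation}\label{eq:critical}
\tau_*^p=\frac{(2-p)\gamma_*}{2(t-1)},\qquad 1-\gamma_*=\frac{p\,(t-1)}{2-p}\,\tau_*^2 .
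\end{equation}
\end{Proposition}

For $p=1$, \eqref{eq:critical} reads $\gamma_*^2=4(1-\gamma_*)(t-1)$. Since $\gamma^2/(4(1-\gamma))=\delta^2/(1-\delta^2)$ when $\gamma=2\delta/(1+\delta)$, this gives $\delta_*=\sqrt{(t-1)/t}$. Thus \eqref{eq:gstar} contains the thresholds of both \cite{CZ14} and \cite{ZL18}. These were recently shown to govern the rank-restricted Lasso as well \cite{RZhang}.

For $t=2$, put $\theta=\tau_*^p$. Then $\frac p2\theta^{2/p}+\theta=1-\frac p2$ and $\delta_*=\theta/(2-p-\theta)$, which is the bound of \cite{DG,ZL19}. For $t\le2$ the signal case of Theorem \ref{th:exact} is the result of \cite{ChenWan}. The new range is $t>2$. Some values of $\delta_*(p,t)$ follow.
\begin{center}
\begin{tabular}{c|ccc}
 &$t=2$&$t=3$&$t=4$\\\hline
$p=1$&0.707&0.816&0.866\\
$p=1/2$&0.858&0.975&0.992
\end{tabular}
\end{center}

At high orders it is more informative to compare the condition numbers $\kappa=(1+\delta_{tk})/(1-\delta_{tk})$. Expressed through $\delta_{tk}$ alone, Chartrand's condition \cite{Chartrand} is $\kappa<(t-1)^{2/p-1}$. Because $\kappa=1/(1-\gamma_{tk})$, \eqref{eq:critical} turns Theorem \ref{th:exact} into
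\[
\kappa<C_p\,\gamma_*^{-2/p}\,(t-1)^{2/p-1},\qquad C_p=\frac{2-p}{p}\Big(\frac2{2-p}\Big)^{2/p}.
\]
Here $\gamma_*\to1$ as $t\to\infty$. So the classical exponent $2/p-1$ is the right one, and $C_p$ is the exact leading constant. For instance $C_1=4$ and $C_{1/2}=256/27$, while $C_p\sim2e/p$ as $p\to0$.

\section{Applications}\label{sec:app}

The results can guide the choice of a penalty. Suppose first that $f'(0+)<\infty$, as for SCAD, MCP and the capped $\ell_1$ penalty. Then $f(x)/f(\tau x)\le1/\tau$ for $0<\tau\le1$, with equality in the limit $x\to0$. Hence $\gamma_{f,0}(t)=\gamma_*(1,t)$. This is the familiar fact that such penalties do not improve on $\ell_1$ uniformly over all sparse signals; compare the discussion of reweighting in \cite{DG}. Their advantage comes from signal strength, and \eqref{eq:gf} measures it by a minimization in two variables. For the capped $\ell_1$ penalty there is a closed form.

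\begin{Proposition}\label{pr:capped}
Let $f(x)=\min\{x,\omega\}$ with $\omega>0$, let $\rho=\mu/\omega\ge1$, and let $t\ge2$. The sharp threshold for $\delta_{tk}$ over $\Sigma_{k,\mu}$ is
\[
\sqrt{\frac{(t-1)\rho^2}{1+(t-1)\rho^2}} .
\]
\end{Proposition}

For example, if the nonzero entries are at least twice the cap, the threshold for $\delta_{2k}$ rises from $1/\sqrt2$ to $2/\sqrt5\approx0.894$.

One may also ask whether a convex penalty could give a gain over all $k$-sparse signals, as $\ell_p$ does. Traonmilin, Gribonval and Vaiter \cite{TGV} showed that the $\ell_1$ norm is optimal among convex penalties for certain upper and lower estimates of the RIP threshold. The next result shows this for the threshold itself, for every $k$.

\begin{Proposition}\label{pr:convex}
Let $t\ge2$ and $N\ge2s$. For every convex $P:\R^N\to\R$ there are $A$, a $k$-sparse $\beta$ and $\beta'\ne\beta$ such that
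$\delta_s^A\le\sqrt{(t-1)/t}$, $A\beta'=A\beta$ and $P(\beta')\le P(\beta)$.
\end{Proposition}

Since $\ell_1$ minimization succeeds whenever $\delta_s^A<\sqrt{(t-1)/t}$, no convex penalty tolerates a larger constant.

\section{Proofs}\label{sec:proofs}

We begin with the two lemmas on which all the sufficient conditions rest. Apart from its last assertion, the first is the sparse splitting of Cai and Zhang \cite{CZ13,CZ14}. The two-coordinate moves in its proof are those of pivotal sampling \cite{DT}. The use of convexity along such moves comes from pipage rounding \cite{AS}.

\begin{Lemma}\label{lm:split}
Let $d\ge1$ be an integer and $\lambda>0$. Suppose $\|v\|_\infty\le\lambda$ and $\|v\|_1=d\lambda$. There is a random vector $u$, taking finitely many values and supported in the support of $v$, which has exactly $d$ nonzero entries, all of modulus $\lambda$, and satisfies $\E u=v$. Moreover,
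\[
\E K(u,u)\ge K(v,v)
\]
for every symmetric bilinear form $K$ such that $K(\xi,\xi)\ge0$ for all $2$-sparse $\xi$.
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:split}.}
We use induction on the number of indices with $0<|v_i|<\lambda$. If there are none, take $u=v$. Otherwise there are at least two, say $i$ and $l$, because $\|v\|_1/\lambda$ is an integer. Let $\xi={\rm sgn}(v_i)e_i-{\rm sgn}(v_l)e_l$. Move from $v$ in each of the directions $\pm\xi$ until one of these two coordinates first has modulus $0$ or $\lambda$. Call the endpoints $v^\pm$.

Both endpoints satisfy the hypotheses, are supported in the support of $v$, and have fewer such indices. Also $v=\theta v^++(1-\theta)v^-$ for some $\theta\in(0,1)$. Since $K(\xi,\xi)\ge0$, the quadratic form is convex on this segment, so
\[
\theta K(v^+,v^+)+(1-\theta)K(v^-,v^-)\ge K(v,v).
\]
Mix the random vectors for $v^+$ and $v^-$ with weights $\theta$ and $1-\theta$. \quad$\square$

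\medskip
For the second lemma fix $\delta$ with $\delta_s^A\le\delta<1$, and put $\gamma=2\delta/(1+\delta)$. Let $h\in\R^N$ satisfy $h_1\ge\cdots\ge h_N\ge0$, and let $\nu\ge0$ satisfy
\begin{equation}\label{eq:nu}
|\langle A\xi,Ah\rangle|\le(1+\delta)\,\nu\,\|\xi\|_2\qquad\text{for all $s$-sparse }\xi.
\end{equation}
For $0\le j<s$ define
\[
a_j=\sum_{i\le j}h_i^2,\qquad b_j=\sum_{i>j}h_i,\qquad\lambda_j=\frac{b_j}{s-j},\qquad c_j=\frac{\gamma\lambda_j}2,\qquad m_j=\frac1{b_j}\sum_{i>j}h_i^2,
\]
with $m_j=0$ if $b_j=0$, and
\[
T_j(c)=a_j+(s-j)c^2,\qquad W_j(c)=a_j+c\,b_j.
\]
Call $j$ \emph{admissible} if $h_{j+1}\le\lambda_j$. The index $s-1$ is always admissible.

\begin{Lemma}\label{lm:key}
If $j$ is admissible and $c_j\le c\le\max\{c_j,m_j\}$, then
\[
T_j(c)\le\gamma W_j(c)+2\nu\sqrt{T_j(c)}.
\]
\end{Lemma}

The case $c=c_j$ is a form of the estimate in \cite{CZ14}. Larger values of $c$ need the last assertion of Lemma \ref{lm:split}.

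\medskip\noindent\textbf{Proof of Lemma \ref{lm:key}.}
Write $T=T_j(c)$ and $W=W_j(c)$, and let
\[
K(\xi,\xi')=\langle\xi,\xi'\rangle-\frac{\langle A\xi,A\xi'\rangle}{1+\delta}.
\]
For $s$-sparse $\xi$ we have $0\le K(\xi,\xi)\le\gamma\|\xi\|_2^2$.

Write $h=w+v$, where $w$ carries the first $j$ coordinates. If $b_j>0$, take $u$ from Lemma \ref{lm:split} with $d=s-j$ and $\lambda=\lambda_j$, and set $\theta=(c-c_j)/\lambda_j\ge0$. If $b_j=0$, then $c=0$, and we set $u=0$ and $\theta=0$. Put
\[
\xi=\Big(1-\frac\gamma2\Big)w+\theta u,\qquad \xi'=\frac\gamma2(w+u).
\]
Every linear combination of $w$ and $u$ is $s$-sparse. Moreover $\|\xi+\xi'\|_2^2=T$ and $\|\xi\|_2^2\le T$. By polarization,
\[
4K(\xi,\xi')=K(\xi+\xi',\xi+\xi')-K(\xi-\xi',\xi-\xi')\le\gamma T.
\]
For $\gamma>0$ this gives
\begin{equation}\label{eq:upper}
2K(\xi,w+u)\le T.
\end{equation}
For $\gamma=0$ the form $K$ vanishes on the span of $w$ and $u$, so \eqref{eq:upper} holds as well.

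Since $s\ge2$ and $\theta\ge0$, Lemma \ref{lm:split} and \eqref{eq:nu} give
\begin{align*}
\E K(\xi,w+u)&=\E K(\xi,h)+\theta\big(\E K(u,u)-K(v,v)\big)\\
&\ge\E\langle\xi,h\rangle-\nu\sqrt T
=\Big(1-\frac\gamma2\Big)a_j+\theta\,m_jb_j-\nu\sqrt T .
\end{align*}
Either $\theta=0$ or $c\le m_j$. In both cases $\theta m_jb_j\ge\theta cb_j=(s-j)c^2-\frac\gamma2cb_j$. Hence
$\E K(\xi,w+u)\ge T-\frac\gamma2W-\nu\sqrt T$. Comparison with \eqref{eq:upper} proves the lemma. \quad$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{pr:formula}.}
Let $Q(\tau)$ be the ratio in \eqref{eq:gstar}. By the weighted arithmetic-geometric mean inequality, $\tau^{2-p}\le(1-\frac p2)\tau^2+\frac p2$. So, wherever the numerator is positive,
\[
Q(\tau)\ge\widetilde Q(\tau):=\frac{1+(t-1)\tau^2}{1+\frac p2+(1-\frac p2)\tau^2},\qquad\text{and}\qquad Q(1)=\widetilde Q(1)=\frac t2.
\]
If $t\le4/(2+p)$, then $\widetilde Q$ is nonincreasing, and therefore $\gamma_*=t/2$.

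If $t\ge4/(2+p)$, then $\widetilde Q$ is nondecreasing, so $Q(\tau)\ge Q(1)$ for $\tau\ge1$. Thus $\tau_*$ minimizes $Q$ on all of $(0,\infty)$. This gives \eqref{eq:scalar} by homogeneity and continuity. It also shows that $1+(t-1)\tau^2-\gamma_*(1+\tau^{2-p})$ and its derivative vanish at $\tau_*$, which is \eqref{eq:critical}. Finally $t\ge4/3$, so $Q(\tau)\ge(1+\tau^2/3)/(1+\tau)\ge2/3$ on $(0,1]$. \quad$\square$

\medskip
The matrix case is reduced to the signal case as in \cite{Oymak}. For concave penalties this needs the following inequality of Audenaert and Foucart \cite{Audenaert,Foucart}; see also \cite{YueSo}.

\begin{Lemma}\label{lm:mirsky}
If $f:[0,\infty)\to[0,\infty)$ is concave with $f(0)=0$, then for all $X,Y\in\R^{N_1\times N_2}$,
\[
\sum_i\big|f(\sigma_i(X))-f(\sigma_i(Y))\big|\le\sum_if(\sigma_i(X-Y)).
\]
\end{Lemma}

\noindent\textbf{Reduction to the setting of Lemma \ref{lm:key}.}
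Set $\nu=0$ in the noiseless case, $\nu=\epsilon+\eta$ for the noise of Theorem \ref{th:l2}, and $\nu=\sqrt s(\epsilon+\eta)$ for the noise of Theorem \ref{th:DS}.

In the signal case let $\hat\beta$ be feasible with $P_f(\hat\beta)\le P_f(\beta)$, and put $h=\hat\beta-\beta$ and $\delta=\delta_s^A$. After permuting the coordinates and changing their signs, we may assume $h_1\ge\cdots\ge h_N\ge0$. In the three cases we have $Ah=0$, $\|Ah\|_2\le\epsilon+\eta$ and $\|A^TAh\|_\infty\le\epsilon+\eta$ respectively. Each implies \eqref{eq:nu}.

In the matrix case let $\hat X$ be feasible with $P_f(\hat X)\le P_f(X)$, and put $\delta=\delta_s^\cM$. Take a singular value decomposition $\hat X-X=U\diag(h)V^T$ and define $A\xi=\cM(U\diag(\xi)V^T)$. Then $\delta_s^A\le\delta$ and $\|h\|_2=\|\hat X-X\|_F$. Inequality \eqref{eq:nu} follows as before, using the duality of the nuclear and spectral norms in the third case.

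In both models
\begin{equation}\label{eq:cone}
\sum_{i>k}f(h_i)\le\sum_{i\le k}f(h_i)+2D,
\end{equation}
where $D=P_f(\beta_{-\max(k)})$ or $D=P_f(X_{-\max(k)})$. For matrices, apply Lemma \ref{lm:mirsky} with $Y=X-\hat X$ to obtain
\[
P_f(X)\ge P_f(\hat X)\ge\sum_{i\le k}\big(f(\sigma_i(X))-f(h_i)\big)+\sum_{i>k}\big(f(h_i)-f(\sigma_i(X))\big),
\]
which is \eqref{eq:cone}. For signals, subadditivity gives $f(|\hat\beta_i|)\ge|f(|\beta_i|)-f(h_i)|$. The same computation then gives \eqref{eq:cone} with the positions of the $k$ largest entries of $\beta$ in place of $\{1,\dots,k\}$. Replacing these positions by $\{1,\dots,k\}$ preserves the inequality.

\medskip\noindent\textbf{Proof of Theorems \ref{th:exact}, \ref{th:l2} and \ref{th:DS}.}
Here $s-k\ge k/3$. Let $j$ be the least admissible index with $j\ge k$. Put $c=\max\{c_j,m_j\}$, $T=T_j(c)$ and $W=W_j(c)$. Since $c\ge m_j$, we have $W\ge\|h\|_2^2$. Since $m_j\le h_{j+1}\le\lambda_j$, we have $c\le\lambda_j$.

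If $j>k$, then $j-1$ is not admissible. This means $(s-j+1)h_j>h_j+b_j$, that is, $h_j>\lambda_j$. So $h_i\ge c$ for $k<i\le j$, and
\[
E:=\sum_{k<i\le j}(h_i^2-c^2)\ge0.
\]
If $b_j>0$, apply Jensen's inequality to the convex nonincreasing function $x^{p-1}$, with weights $h_i/b_j$ on the nonzero entries with $i>j$. This gives $\sum_{i>j}h_i^p\ge b_jm_j^{p-1}\ge b_jc^{p-1}$. If $b_j=0$, then $c=0$. In either case, by \eqref{eq:cone},
\[
(j-k)c^2+cb_j\le c^{2-p}\sum_{i>k}h_i^p\le c^{2-p}\Big(\sum_{i\le k}h_i^p+2D\Big).
\]
Consequently
\[
T=E+\sum_{i\le k}\big(h_i^2+(t-1)c^2\big),\qquad
W\le E+\sum_{i\le k}\big(h_i^2+h_i^pc^{2-p}\big)+2Dc^{2-p}.
\]
Put $\zeta=k^{1/2-1/p}D^{1/p}$. Using \eqref{eq:scalar} for each $i\le k$, together with $\gamma_*\le1$ and $c^2\le T/(s-k)\le3T/k$, we find
\begin{equation}\label{eq:W}
\|h\|_2^2\le W\le\frac T{\gamma_*}+6\zeta^pT^{1-p/2}.
\end{equation}
Lemma \ref{lm:key} now yields $\Delta\,T\le6\zeta^pT^{1-p/2}+2\nu\sqrt T$. One of the two terms on the right is at least $\Delta\,T/2$, so
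\[
\sqrt T\le B:=\max\Big\{\frac{4\nu}\Delta,\ \Big(\frac{12}\Delta\Big)^{1/p}\zeta\Big\}.
\]
Since $\gamma_*\ge2/3$ and $6\zeta^p\le B^p/2$, \eqref{eq:W} gives $\|h\|_2^2\le2B^2$. This proves Theorems \ref{th:l2} and \ref{th:DS}. In Theorem \ref{th:exact} we have $\nu=\zeta=0$, so $h=0$. \quad$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{th:general}.}
Write $\gamma_f=\gamma_{f,\mu}(t)$. We first check that
\begin{equation}\label{eq:conemu}
\sum_{i>k}f(h_i)\le\sum_{i\le k}g_\mu(h_i).
\end{equation}
For $\mu=0$ this is \eqref{eq:cone}. Otherwise let $S$ be the support of $\beta$. For $i\in S$ we have $f(|\beta_i|)-f(|\beta_i+h_i|)\le g_\mu(h_i)$. If $h_i\ge\mu$, this is subadditivity. If $h_i<\mu\le|\beta_i|$, the left side is at most $f(|\beta_i|)-f(|\beta_i|-h_i)\le f(\mu)-f(\mu-h_i)$, by concavity. So $P_f(\hat\beta)\le P_f(\beta)$ gives $\sum_if(h_i)\le\sum_{i\in S}(f+g_\mu)(h_i)$. Since $f+g_\mu$ is nonnegative and nondecreasing, \eqref{eq:conemu} follows.

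Next we choose an admissible $j$ and a level $c$ such that
\begin{equation}\label{eq:level}
h_{j+1}\le c\le h_j,\qquad|c-c_j|\le\frac c{s-j},
\end{equation}
where $h_0=\infty$.

\smallskip\noindent\textbf{Case 1.} Suppose $h_{j+1}\le c_j$ for some $j<s$. Take the least such $j$, which is admissible, and put $c=\min\{c_j,h_j\}$. If $c=c_j$, then \eqref{eq:level} is clear. Otherwise $j\ge1$, and minimality gives $c=h_j>c_{j-1}\ge c_j(s-j)/(s-j+1)$. This implies \eqref{eq:level}.

\smallskip\noindent\textbf{Case 2.} If there is no such index, take $j=s-1$ and $c=h_s$. Then $0\le c_j<c$, and \eqref{eq:level} holds.

\smallskip
Put $T=T_j(c)$ and $W=W_j(c)$. By \eqref{eq:level} we have $T\ge sc^2$, $T_j(c_j)\le4T$ and $W\ge\|h\|_2^2$. The quadratic $T_j-\gamma W_j$ has leading coefficient $s-j$ and its minimum at $c_j$. So Lemma \ref{lm:key}, applied at $c_j$, gives
\begin{equation}\label{eq:universal}
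T-\gamma W\le2\nu\sqrt{T_j(c_j)}+(s-j)(c-c_j)^2\le4\nu\sqrt T+\frac Ts .
\end{equation}
Note that this inequality does not involve the penalty.

We claim that $\gamma_fW\le T$. If $c=0$, then $W=T$ and the claim holds. Otherwise let $x_i=\max\{h_i,c\}$ and $E=\sum_{i>k}(x_i^2-c^2)\ge0$. By \eqref{eq:level},
\begin{align*}
T&=\sum_i(x_i^2-c^2)+sc^2=E+\sum_{i\le k}\big(x_i^2+(t-1)c^2\big),\\
W&=\sum_i(x_i^2-c^2)+c\sum_i\min\{h_i,c\}\le E+\sum_{i\le k}x_i^2+c\sum_{i>k}\min\{h_i,c\}.
\end{align*}
Concavity and monotonicity give $\min\{h_i,c\}\le cf(h_i)/f(c)$. With \eqref{eq:conemu} and $g_\mu(h_i)\le g_\mu(x_i)$, this shows
\[
W\le E+\sum_{i\le k}\Big(x_i^2+\frac{c^2g_\mu(x_i)}{f(c)}\Big).
\]
The claim follows from $\gamma_f\le1$ and the definition \eqref{eq:gf}, applied to each pair $(x_i,c)$.

Now \eqref{eq:universal} gives $(1-1/s-\gamma/\gamma_f)\sqrt T\le4\nu$. Since $\|h\|_2^2\le W\le T/\gamma_f$, all the assertions follow. \quad$\square$

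\medskip\noindent\textbf{Proof of Theorems \ref{th:counter} and \ref{th:countergeneral}.}
Take $0<c\le x$ for which the ratio $R$ in \eqref{eq:gf} is at most $\gamma_{f,\mu}(t)+\epsilon/2$. It suffices to find an example with $\gamma_s^A\le sR/(s-1)$. If $R\ge1$, then $A=0$ and $\beta'=0$ will do, with any nonzero $\beta\in\Sigma_{k,\mu}$. So assume $R<1$.

Put $L=kg_\mu(x)/f(c)$, choose an integer $\ell\ge0$ in $[L-1,L]$, and let $N\ge k+\ell$. Define
\[
h=(\overbrace{x,\dots,x}^{k},\overbrace{c,\dots,c}^{\ell},0,\dots,0),\qquad
\beta=\max\{x,\mu\}\,(\overbrace{1,\dots,1}^{k},0,\dots,0),\qquad\beta'=\beta-h.
\]
Then $P_f(\beta)-P_f(\beta')=(L-\ell)f(c)\ge0$.

Let $T=k(x^2-c^2)+sc^2$ and $W=kx^2+Lc^2$. Then $T=RW$, so $W\ge T\ge sc^2$. We have $\|h_{\max(s)}\|_2^2\le T$ and $\|h\|_2^2\ge W-c^2\ge(1-1/s)W$. Therefore
\[
q:=\frac{\|h_{\max(s)}\|_2^2}{\|h\|_2^2}\le\frac{s}{s-1}R .
\]
Set
\[
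A=\sqrt{\frac2{2-q}}\,\Big(I-\frac{hh^T}{\|h\|_2^2}\Big).
\]
Then $A\beta'=A\beta$. An $s$-sparse unit vector $\xi$ has $\langle\xi,h\rangle^2\le q\|h\|_2^2$, so
\[
1-\frac q{2-q}\le\|A\xi\|_2^2\le1+\frac q{2-q}.
\]
Thus $\gamma_s^A\le q$, as required.

For matrices, place $h,\beta,\beta'$ on the diagonals of matrices $H,X,X'$. Let $\cM$ be $\sqrt{2/(2-q)}$ times the orthogonal projection onto $H^\perp$. Von Neumann's trace inequality gives $|\langle Y,H\rangle|\le\|Y\|_F\|h_{\max(s)}\|_2$ when $Y$ has rank at most $s$. Hence $\gamma_s^\cM\le q$. This proves Theorem \ref{th:countergeneral}.

For Theorem \ref{th:counter} take $\mu=0$, $x=1$, $c=\tau_*$ and $\ell=\lceil L\rceil-1<L$. Then $R=\gamma_*$, and the penalty of $\beta'$ is strictly smaller than that of $\beta$. By Proposition \ref{pr:formula}, $L=k\tau_*^{-p}\le3(s-k)$, so $N\ge3s$ suffices. Finally, $q\le\gamma_*+1/(s-1)$, and $q\mapsto q/(2-q)$ is increasing with slope at most $2$ on $[0,1]$. \quad$\square$

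\medskip\noindent\textbf{Proof of Proposition \ref{pr:capped}.}
The function $g_\mu$ is convex on $[0,\mu]$, vanishes at $0$, and equals $\omega$ on $[\mu,\infty)$. So $g_\mu(x)\le\min\{\omega,x/\rho\}$, with equality at $x=\mu$. If $c>\omega$, the ratio in \eqref{eq:gf} is at least $1$, because $t\ge2$. If $c\le\omega$, it is at least
\[
\frac{1+(t-1)\tau^2}{1+\tau/\rho},\qquad\tau=\frac cx,
\]
with equality when $x=\mu$. The minimum $\gamma<1$ of this expression over $\tau>0$ satisfies $\gamma^2=4(1-\gamma)(t-1)\rho^2$. It is attained at $\tau=\gamma/(2(t-1)\rho)$, and for $x=\mu$ this means $c=\gamma\omega/(2(t-1))\le\omega$. Hence $\gamma_{f,\mu}(t)=\gamma$, and the threshold $\delta$ solves $\delta^2/(1-\delta^2)=(t-1)\rho^2$. \quad$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{pr:convex}.}
In the spirit of \cite{TGV}, let $\beta$ maximize $P$ among the vectors with exactly $k$ nonzero entries, all equal to $\pm1$. After a signed permutation of the coordinates, $\beta=(1,\dots,1,0,\dots,0)$. Put $\ell=2s-k$. Let $\beta'$ equal $-k/\ell$ on the next $\ell$ coordinates and $0$ elsewhere. By Lemma \ref{lm:split} with $d=k$ and $\lambda=1$, and by convexity, $P(\beta')\le P(\beta)$.

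Let $J$ be the $k\times\ell$ matrix of ones, and put
\[
G=\frac1s\begin{pmatrix}kI_k&-J\\-J^T&\ell I_\ell\end{pmatrix}\oplus I_{N-2s}.
\]
Since $\|J\|^2=k\ell$, the matrix $G$ is positive semidefinite. Also $G(\beta-\beta')=0$. Take $A=G^{1/2}$.

Put $\theta=1-1/t$. The diagonal blocks of $G-I$ are $-\theta I_k$, $\theta I_\ell$ and $0$. Consider a principal submatrix of $G-I$ with $i$ indices in the first block and $i'$ in the second, where $i+i'\le s$. Its square is block diagonal, with norm at most $\theta^2+ii'/s^2$. Since $i\le k\le s/2$, this is at most $\theta^2+k(s-k)/s^2=\theta$. Thus $\delta_s^A\le\sqrt\theta$. \quad$\square$

\end{document}
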